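\documentclass[11pt]{amsart}
\usepackage{amssymb,amsthm,esint}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\numberwithin{equation}{section}

\DeclareMathOperator*{\osc}{osc}
\DeclareMathOperator{\Tail}{Tail}
\newcommand{\R}{\mathbb{R}}
\newcommand{\dd}{\,{\rm d}}

\title[Fractional $p$-minimizers without iteration]
{Local behavior of fractional $p$-minimizers without iteration}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Nonlocal operators, measurable kernels, H\"older regularity,
mean value inequality}

\begin{document}

\begin{abstract}
We give a short proof of the local boundedness and H\"older estimates of
Di~Castro, Kuusi and Palatucci. Both follow from a mean value inequality,
which is obtained by testing the equation once.
\end{abstract}

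\maketitle

\section{Introduction}

This note contains a short, self-contained proof of the interior H\"older
estimate for nonlocal equations of any order $s\in(0,1)$ and any growth $p>1$.
The equations are
\begin{equation}\label{eq}
{\rm P.V.}\int_{\R^n}K(x,y)|u(x)-u(y)|^{p-2}(u(x)-u(y))\dd y=0,
\qquad x\in\Omega,
\end{equation}
where $\Omega\subset\R^n$ is open and $K$ is a symmetric, merely measurable
kernel comparable to $|x-y|^{-n-sp}$; see Section~\ref{sec_pre}. They are
satisfied by the minimizers of $\iint K(x,y)|u(x)-u(y)|^p\dd x\dd y$ with
prescribed values outside $\Omega$.

For $p=2$, H\"older estimates are due to Kassmann~\cite{Kas09}; see also
Silvestre~\cite{Sil06} for equations in nondivergence form. The general case was
settled by Di~Castro, Kuusi and Palatucci~\cite{DKP16}, who measured the
influence of distant values by
\[
\Tail(v;x_0,r):=\left[r^{sp}\int_{\R^n\setminus B_r(x_0)}
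\frac{|v(y)|^{p-1}}{|y-x_0|^{n+sp}}\dd y\right]^{\frac1{p-1}}.
\]
We combine this quantity with a local average and write
\[
E(v;x_0,r):=\Tail(v;x_0,r)
+\left(\fint_{B_{2r}(x_0)}|v|^p\dd x\right)^{\frac1p}.
\]

The two statements below are Theorems~1.1 and~1.2 of~\cite{DKP16}, the second
being the main result of that paper. They hold for all $n\ge1$, $s\in(0,1)$ and
$p\in(1,\infty)$. The constants $c$ and $\alpha$ depend only on $n,p,s$ and on
the bounds $\lambda,\Lambda$ in~\eqref{hpK}.

\begin{thm}[\bf Local boundedness]\label{thm_sup}
If $u\in W^{s,p}(\R^n)$ is a weak subsolution of~\eqref{eq} and
$B_r(x_0)\subset\Omega$, then for every $\delta\in(0,1]$
\[
\sup_{B_{r/2}(x_0)}u\le\delta\Tail(u_+;x_0,r/2)
+c\,\delta^{-\frac{(p-1)n}{sp^2}}
\left(\fint_{B_r(x_0)}u_+^p\dd x\right)^{\frac1p}.
\]
\end{thm}

\begin{thm}[\bf H\"older continuity]\label{thm_holder}
Every weak solution $u\in W^{s,p}(\R^n)$ of~\eqref{eq} has a locally H\"older
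continuous representative in $\Omega$. There is $\alpha\in(0,sp/(p-1))$ such
that, whenever $B_{2r}(x_0)\subset\Omega$ and $0<\varrho\le r$,
\[
\osc_{B_\varrho(x_0)}u\le c\left(\frac\varrho r\right)^\alpha E(u;x_0,r).
\]
\end{thm}

We derive both theorems from one inequality. If $u$ is a classical subharmonic
function and $k\le u(x_0)$, then the mean of $(k-u)_+$ on a ball centered at
$x_0$ is at most the mean of $(u-k)_+$. Here is the substitute for this fact.

\begin{lemma}[\bf Mean value Lemma]\label{lem_mv}
Let $u\in W^{s,p}(\R^n)$ be a weak subsolution of~\eqref{eq} and let
$B_{2r}(x_0)\subset\Omega$. For every real number
$k\le\sup_{B_r(x_0)}u$, where the supremum is not assumed to be finite,
\begin{equation}\label{mv}
\left(\fint_{B_r(x_0)}(k-u)_+^{p-1}\dd x\right)^{\frac1{p-1}}
\le c\,E\big((u-k)_+;x_0,r\big),
\end{equation}
with $c$ depending only on $n,p,s,\lambda,\Lambda$.
\end{lemma}

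Large values of $k$ in~\eqref{mv} give boundedness, and $k=\sup_{B_r(x_0)}u$
gives continuity. Inequalities of this type can be deduced from local
boundedness and the weak Harnack inequality of~\cite{DKP14}. Our point
is that \eqref{mv} has a direct proof which is shorter than the usual proof of
either. We select one level $t$ by minimizing a function of one variable, and
we test the equation at that level only.

\medskip

Let us compare this with earlier proofs. The one in~\cite{DKP16} uses a
Caccioppoli inequality, a logarithmic estimate, the fractional Sobolev and
Poincar\'e inequalities, two iterations in the manner of
De~Giorgi~\cite{DeG57}, and an induction over scales. The closest to ours is
that of Cozzi~\cite{Coz17}. Following Caffarelli, Chan and
Vasseur~\cite{CCV11}, he replaces the logarithmic estimate by the interaction
between $(u-k)_+$ and $(u-k)_-$ in the energy inequality; see Liao~\cite{Lia22}
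for the parabolic case. The Sobolev inequality, the iterations and the
induction remain. Adimurthi, Prasad and Tewary~\cite{APT22}, building on ideas
of Tilli and Granucci, turn the second iteration into a continuous one, and
Cassanello, D\"uzg\"un and Iannizzotto~\cite{CDI24} argue by clustering of
positivity. Both papers keep the logarithmic estimate and the Sobolev
inequality.

The proof below needs no logarithmic estimate, no Sobolev or Poincar\'e
inequality, no iteration and no induction. It does not distinguish cases
according to the signs of $p-2$ or $sp-n$, and it quotes nothing beyond basic
integration theory. It does use the pointwise lower bound on $K$, so it does not
reach singular kernels such as those in~\cite{Sch26}. Also, unlike~\cite{Coz17},
it makes no claim of stability as $s\to1$.

Several ingredients have known sources. The test function is the standard one,
used in~\cite{DKP16}, and Step~4 in Section~\ref{sec_mv} exploits the
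interaction term of~\cite{CCV11,Coz17}. Step~3 integrates the kernel over the
complement of a small set, as Savin and Valdinoci do in their proof of the
fractional Sobolev inequality; see~\cite[Section~6]{DPV12}.
Lemma~\ref{lem_level} is a variant of Borel's growth
lemma~\cite[Chapter~2]{Hay64}. Levels adapted to the solution appear, within
iterations, in Kilpel\"ainen and Mal\'y~\cite{KM94} and recently
in~\cite[Section~12]{DM26}. In Section~\ref{sec_holder}, the choice of an almost
extremal radius is borrowed from blow-up arguments such as
Serra's~\cite{Ser15}, and the smallness of the tail for small $\alpha$ is used as
in~\cite{Sil06}.

\medskip

Section~\ref{sec_pre} collects the definitions. Lemma~\ref{lem_mv} is proved in
Section~\ref{sec_mv}, Theorem~\ref{thm_sup} in Section~\ref{sec_sup}, and
Theorem~\ref{thm_holder} in Section~\ref{sec_holder}.

\section{Preliminaries}\label{sec_pre}

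We assume that $K$ is measurable and that, for some $0<\lambda\le\Lambda$ and
almost all $x,y\in\R^n$,
\begin{equation}\label{hpK}
K(x,y)=K(y,x),\qquad \lambda\le K(x,y)|x-y|^{n+sp}\le\Lambda.
\end{equation}
The space $W^{s,p}(\R^n)$ consists of those $v\in L^p(\R^n)$ for which
$|v(x)-v(y)|^p|x-y|^{-n-sp}$ is integrable on $\R^n\times\R^n$. Its elements
that vanish almost everywhere outside $\Omega$ form $W^{s,p}_0(\Omega)$.

\begin{defn}
A function $u\in W^{s,p}(\R^n)$ is a \emph{weak subsolution} of~\eqref{eq} if
\begin{equation}\label{weak}
\iint K(x,y)|u(x)-u(y)|^{p-2}(u(x)-u(y))(\eta(x)-\eta(y))\dd x\dd y\le0
\end{equation}
for all nonnegative $\eta\in W^{s,p}_0(\Omega)$. It is a \emph{weak solution} if
both $u$ and $-u$ are weak subsolutions.
\end{defn}

The integral is taken over $\R^n\times\R^n$ and converges absolutely by
H\"older's inequality. Exterior data play no role, so the solutions of the
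Dirichlet problems in~\cite{DKP16} are included.

Inequality~\eqref{weak} persists if we add a constant to $u$ or multiply it by a
positive constant. Moreover, $u(x_0+r\,\cdot)$ satisfies it with the kernel
$r^{n+sp}K(x_0+rx,x_0+ry)$, which again obeys~\eqref{hpK}. This allows us to
assume that $x_0=0$ and $r=1$.

\subsection{Notation}
We write $B_r=B_r(0)$ and $v_\pm=\max\{\pm v,0\}$, and $\fint$ denotes an
average. Suprema, infima and oscillations over balls are essential ones. The
letter $c$ stands for positive constants depending only on
$n,p,s,\lambda,\Lambda$.

We freely use $(a+b)^q\le2^q(a^q+b^q)$ for $a,b\ge0$ and $q>0$. Thus, for a
fixed ball, $E(v+w)\le c\,(E(v)+E(w))$. Also, $E$ is monotone in $|v|$ and
positively homogeneous, $E(1)=c$, and H\"older's inequality gives
\begin{equation}\label{Efinite}
E(v;x_0,r)\le c\,r^{-n/p}\|v\|_{L^p(\R^n)}.
\end{equation}

\section{The fundamental estimate}\label{sec_mv}

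The following observation takes the place of De~Giorgi's iteration.

\begin{lemma}\label{lem_level}
Let $a:[1,2]\to(0,\infty)$ be nonincreasing and right-continuous, and let $N>0$.
There are $t\ge1$ and $\tau\in(0,1/4]$ such that $t+2\tau\le2$ and
\begin{equation}\label{level}
a(t)=(4\tau)^Na(1),\qquad a(t)\le2^Na(t+2\tau).
\end{equation}
\end{lemma}

\begin{proof}
The function $f:=(a/a(1))^{1/N}$ is lower semicontinuous, so $t+f(t)$ attains
its minimum on $[1,2]$. Let $t$ be a minimum point and put $\tau:=f(t)/4$.
Comparison with the point $1$ gives $t+4\tau\le2$. Comparison with the point
$t+2\tau$ then gives $f(t+2\tau)\ge f(t)-2\tau=f(t)/2$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem_mv}]
Let $x_0=0$ and $r=1$. Both sides of~\eqref{mv} are continuous in $k$ by
dominated convergence, so we may assume $k<\sup_{B_1}u$. Then
$H:=E((u-k)_+;0,1)$ is positive and finite. The function
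\[
v:=2+\frac{u-k}{H}
\]
satisfies~\eqref{weak}, it exceeds $2$ on a subset of $B_1$ of positive measure,
and $E(v_+;0,1)\le c$. Since $(k-u)_+\le H(2+v_-)$, it is enough to show that
\begin{equation}\label{goal}
\int_{B_1}v_-^{p-1}\dd y\le c.
\end{equation}

\smallskip\noindent\emph{Step 1: the level.}
For $t\in[1,2]$ set
\[
A_t:=\{x\in B_{3-t}:v(x)>t\},\qquad a(t):=\int_{A_t}v^p\dd x.
\]
The sets $A_{t'}$ increase to $A_t$ as $t'\downarrow t$. Hence $a$ is
nonincreasing and right-continuous, and $0<a(2)\le a(1)\le c$. From now on $t$
and $\tau$ are the numbers given by Lemma~\ref{lem_level} for
\[
N:=n+p+1+\kappa,\qquad \kappa:=\frac{n(n+2p)}{sp}.
\]

\smallskip\noindent\emph{Step 2: the test function.}
Take $\phi:\R^n\to[0,1]$ with Lipschitz constant $2/\tau$, equal to $1$ in
$B_{3-t-\tau}$ and to $0$ outside $B_{3-t-\tau/2}$, and let
$\eta:=(v-t)_+\phi^p$. This function belongs to $W^{s,p}_0(B_2)$, because it
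vanishes outside $B_2$ and, for $x\in B_2$ and $y\in\R^n$,
\[
|\eta(x)-\eta(y)|\le|v(x)-v(y)|+c\,\tau^{-1}v_+(x)\min\{1,|x-y|\}.
\]
The integrand in~\eqref{weak} is symmetric in $x$ and $y$, so we may restrict
the integral to the pairs with $\eta(x)>\eta(y)$. Splitting according to the
sign of $v(x)-v(y)$, we obtain $I_+\le I_-$, where
\[
I_\pm:=\iint K(x,y)\big(v(x)-v(y)\big)_\pm^{p-1}
\big(\eta(x)-\eta(y)\big)_+\dd x\dd y.
\]

A pair contributes to $I_-$ only if $\eta(x)>\eta(y)$ and $v(y)>v(x)$. In that
case $x\in A_t$, $\phi(x)>0$ and $v(y)>t$.

Suppose first that $y\in B_{3-t}$, so that $y\in A_t$. By the definition of
$\eta$ and the convexity of the $p$-th power,
\begin{align*}
\phi(x)^p\big(v(y)-v(x)\big)+\big(\eta(x)-\eta(y)\big)
&=(v(y)-t)\big(\phi(x)^p-\phi(y)^p\big)\\
&\le p\,v(y)\,\phi(x)^{p-1}|\phi(x)-\phi(y)|.
\end{align*}
The two summands on the left are positive, so each is bounded by the last
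expression. Multiply the $(p-1)$-th power of the first bound by the second bound.
The factor $\phi(x)^{p(p-1)}$ cancels, leaving
\[
\big(v(y)-v(x)\big)^{p-1}\big(\eta(x)-\eta(y)\big)
\le(2p/\tau)^p\,v(y)^p|x-y|^p.
\]
Since $s<1$, these pairs contribute at most
\[
c\,\tau^{-p}\int_{A_t}v(y)^p\int_{B_2}|x-y|^{p-n-sp}\dd x\dd y
\le c\,\tau^{-p}a(t).
\]

Suppose now that $y\notin B_{3-t}$. Then $|y|\ge1$ and $|x-y|\ge\tau/2$, whence
$|y|\le2+|x-y|\le5|x-y|/\tau$. As $\eta(x)\le v(x)\le v(x)^p$, these pairs
contribute at most
\[
c\,\tau^{-n-sp}\int_{A_t}v(x)^p\dd x
\int_{\R^n\setminus B_1}\frac{v_+(y)^{p-1}}{|y|^{n+sp}}\dd y
\le c\,\tau^{-n-sp}a(t).
\]
Altogether,
\begin{equation}\label{upper}
I_+\le I_-\le c\,\tau^{-n-p}a(t).
\end{equation}
The integrand of $I_+$ is nonnegative. We now bound $I_+$ from below twice, each
time keeping only some of the pairs.

\smallskip\noindent\emph{Step 3: nearby pairs.}
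We claim that
\begin{equation}\label{measure}
\tau^\kappa\le c\,|A_{t+\tau}|.
\end{equation}
Define $\rho>0$ by $|B_\rho|=2|A_{t+\tau}|$. If $\rho>\tau$, the claim holds
because $\kappa\ge n$. Otherwise, for every $x\in A_{t+2\tau}$ the ball
$B_\rho(x)$ lies in $B_{3-t-\tau}$, and at least half of it lies outside
$A_{t+\tau}$. For $y\in B_\rho(x)\setminus A_{t+\tau}$ we have $v(y)\le t+\tau$
and $\eta(y)\le\tau$, while $\eta(x)=v(x)-t$. So both $v(x)-v(y)$ and
$\eta(x)-\eta(y)$ are at least
\[
v(x)-(t+\tau)\ge\Big(1-\frac{t+\tau}{t+2\tau}\Big)v(x)\ge\frac\tau2\,v(x).
\]
Integrating over these pairs and using the second relation in~\eqref{level}, we
find
\[
I_+\ge\frac{\lambda|B_\rho|}{2\rho^{n+sp}}\Big(\frac\tau2\Big)^pa(t+2\tau)
\ge c^{-1}\rho^{-sp}\tau^pa(t).
\]
We compare with~\eqref{upper} and divide by $a(t)>0$. This gives
$\tau^{n+2p}\le c\rho^{sp}$, which is~\eqref{measure}.

\smallskip\noindent\emph{Step 4: pairs with $v(y)<0$.}
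Let $x\in A_{t+\tau}$, and let $y\in B_1$ satisfy $v(y)<0$. Then
$\eta(x)-\eta(y)\ge\tau$, $v(x)-v(y)\ge v_-(y)$ and $|x-y|\le3$. Therefore,
by~\eqref{upper} and the first relation in~\eqref{level},
\[
\tau\,|A_{t+\tau}|\int_{B_1}v_-^{p-1}\dd y\le c\,I_+
\le c\,\tau^{N-n-p}=c\,\tau^{1+\kappa}.
\]
Together with~\eqref{measure}, this proves~\eqref{goal}.
\end{proof}

\section{Local boundedness}\label{sec_sup}

Let $u$ be a weak subsolution, let $B_{2r}(x_0)\subset\Omega$ and suppose that
$0\le k<\sup_{B_r(x_0)}u$. We have $k\le(k-u)_++u_+$ and $(u-k)_+\le u_+$.
Taking $L^{p-1}$ averages over $B_r(x_0)$, and using~\eqref{mv} and H\"older's
inequality, we get $k\le c\,E(u_+;x_0,r)$. Hence
\begin{equation}\label{sup}
\sup_{B_r(x_0)}u\le c\,E(u_+;x_0,r).
\end{equation}
Only~\eqref{sup} is needed for Theorem~\ref{thm_holder}. The dependence on
$\delta$ in Theorem~\ref{thm_sup} comes from applying it on small balls.

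\begin{proof}[Proof of Theorem~\ref{thm_sup}]
Let $x_0=0$ and $r=1$, and put $L:=\|u_+\|_{L^p(B_1)}$. For $z\in B_{1/2}$ and
$0<\theta\le1/4$ we have $B_{2\theta}(z)\subset B_1$. We split the integral
defining $\Tail(u_+;z,\theta)$, using H\"older's inequality inside $B_1$ and
$|y-z|\ge|y|/2$ outside $B_1$:
\[
\Tail(u_+;z,\theta)^{p-1}\le c\,\big(\theta^{-n/p}L\big)^{p-1}
+c\,\theta^{sp}\Tail(u_+;0,1/2)^{p-1}.
\]
Thus~\eqref{sup} yields
\[
\sup_{B_\theta(z)}u\le c_1\theta^{\frac{sp}{p-1}}\Tail(u_+;0,1/2)
+c\,\theta^{-n/p}L,
\]
where we may take $c_1\ge4^{sp/(p-1)}$. To conclude, choose
$\theta=(\delta/c_1)^{(p-1)/(sp)}$ and cover $B_{1/2}$ by finitely many such
balls.
\end{proof}

\section{H\"older continuity}\label{sec_holder}

Lemma~\ref{lem_mv} bounds the oscillation in a ball by the amount that it gains
in larger balls. We use this at a radius where $R^{-\alpha}\osc_{B_R}u$ is almost
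maximal, since there the gain is small.

\begin{proof}[Proof of Theorem~\ref{thm_holder}]
We may assume that $x_0=0$, $r=1$ and $E(u;0,1)\le1$. By~\eqref{sup}, applied to
$u$ and $-u$, we have $|u|\le c$ in $B_1$. Write $\omega(R):=\osc_{B_R}u$ and fix
$\varrho\in(0,1]$. Let $\alpha\in(0,s)$ be a number to be chosen; the constants
$c$ below do not depend on it. The quantity
\[
S:=\sup_{\varrho\le R\le1}R^{-\alpha}\omega(R)
\]
is finite, so there is $\rho\in[\varrho,1]$ with
$S\le2^\alpha\rho^{-\alpha}\omega(\rho)$. It suffices to prove that
$\omega(\rho)\le c\rho^\alpha$, for then
$\omega(\varrho)\le S\varrho^\alpha\le c\varrho^\alpha$. This is clear if
$\rho>1/2$, so let $\rho\le1/2$.

Set $M:=\sup_{B_\rho}u$, $m:=\inf_{B_\rho}u$ and $d:=(u-M)_++(m-u)_+$. Apply
Lemma~\ref{lem_mv} in $B_\rho$ to $u$ with $k=M$, and to $-u$ with $k=-m$. Since
$\omega(\rho)=(M-u)+(u-m)$, we obtain
\begin{equation}\label{gain}
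\omega(\rho)\le c\,E(d;0,\rho).
\end{equation}
For $\rho\le R\le1$, the choice of $\rho$ gives
\[
\sup_{B_R}d\le\omega(R)-\omega(\rho)
\le\big((2R/\rho)^\alpha-1\big)\,\omega(\rho).
\]
In particular $d\le(4^\alpha-1)\,\omega(\rho)$ in $B_{2\rho}$. Letting $R$
decrease to $|y|$ along the rationals, we also get
$d(y)\le((2|y|/\rho)^\alpha-1)\,\omega(\rho)$ for almost every
$y\in B_1\setminus B_\rho$. Outside $B_1$ we use $d\le|u|+c$ and
$\Tail(u;0,1)\le1$. With these bounds and the substitution $y=\rho z$,
\eqref{gain} becomes
\[
\omega(\rho)^{p-1}\le c_2\,h(\alpha)\,\omega(\rho)^{p-1}+c\,\rho^{sp},
\]
where $c_2$ depends only on $n,p,s,\lambda,\Lambda$ and
\[
h(\alpha):=(4^\alpha-1)^{p-1}
+\int_{\R^n\setminus B_1}
\frac{\big((2|z|)^\alpha-1\big)^{p-1}}{|z|^{n+sp}}\dd z.
\]
The integral is finite because $\alpha<s<sp/(p-1)$, and $h(\alpha)\to0$ as
$\alpha\downarrow0$ by dominated convergence. We fix $\alpha$, depending only on
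$n,p,s,\lambda,\Lambda$, so that $c_2h(\alpha)\le1/2$. Then
$\omega(\rho)\le c\rho^{sp/(p-1)}\le c\rho^\alpha$, and the oscillation estimate
is proved.

Finally, let $x\neq y$ be Lebesgue points of $u$ with $B_{2r}(x)\subset\Omega$
and $|x-y|\le r/2$. The estimate on $B_{2|x-y|}(x)$ and~\eqref{Efinite} give
\[
|u(x)-u(y)|\le c\,r^{-\alpha-n/p}\|u\|_{L^p(\R^n)}|x-y|^\alpha.
\]
Hence $u$ agrees almost everywhere in $\Omega$ with a locally H\"older
continuous function.
\end{proof}

\end{document}
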